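\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lex}{\mathcal{L}}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\err}{err}

\begin{document}
\title{Quasi-stability for sets of every size in the transposition graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the subsets of $S_n$ with small edge-boundary in the transposition graph, for every set-size, with constants depending neither on $n$ nor on the size. Let $k!\le|\A|<(k+1)!$, and compare $\A$ with the lexicographic initial segment of the same size. If the boundary of $\A$ is larger by $o(k|\A|)$, then $\A$ is close to a union of cosets of copies of $S_k$ and one dictatorship inside such a coset. If it is larger by $O(k|\A|)$, then almost all of $\A$ is covered by cosets of copies of $S_{k-O(1)}$ of total size $O(|\A|)$. When $k$ is large and $k!$ divides $|\A|$, we obtain a sharp linear estimate with no error term. The main tool is an upper bound on the average degree of a set in terms of its densities in cosets.
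\end{abstract}

\section{Introduction}
An edge-isoperimetric problem asks how few edges can leave a set of given size in a graph. Behind it lies a structural question: what must a set look like if few edges leave it? For the discrete cube, there are answers at every set-size. Ellis \cite{E} and Ellis, Keller and Lifshitz \cite{EKL} showed that a set with almost minimal boundary is close to an extremal set. Keller and Lifshitz \cite{KL} showed that a set whose boundary exceeds the minimum by a bounded amount per vertex is close to a union of boundedly many subcubes. The constants in these theorems do not deteriorate as the set becomes small.

In this paper we prove theorems of both kinds for the {\em transposition graph}, the Cayley graph on $S_n$ generated by all transpositions. We write $\partial\A$ for the edge-boundary of $\A\subset S_n$ in this graph, and $\Lex$ for the initial segment of the lexicographic order with $|\Lex|=|\A|$. Ben Efraim conjectured that $|\partial\A|\ge|\partial\Lex|$ always (see \cite{EFF1}). For sizes $c(n-1)!$ with $c\in\mathbb N$, this follows from the work of Diaconis and Shahshahani \cite{DS}. Ellis, Filmus and Friedgut \cite{EFF1,EFF2} described the almost-extremal sets of these sizes when $c$ is small or of order $n$, and sharp bounds for all $c$ follow from a theorem of Filmus \cite{F}. The sizes $(n-t)!$ were treated in \cite{EFF3}, for $n$ large depending on $t$. Global hypercontractivity \cite{FKLM,KeL} also gives information about sets with small boundary (see too \cite{FM}), but the bounds weaken as $|\partial\A|/(n|\A|)$ grows, and this ratio is unbounded even for lexicographic segments. The possibility of stability theorems for other set-sizes is raised at the end of \cite{EFF1}.

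A {\em coset of dimension $t$} is the set of $t!$ permutations which agree with a given permutation outside a given $t$-element set. A {\em dictatorship} in such a coset is a subset determined by the image, or by the preimage, of one point; the empty set and the whole coset are allowed. In Theorems \ref{thm:all}--\ref{thm:cover}, $\A\subset S_n$ is non-empty and $k$ is defined by
\[k!\le|\A|<(k+1)!.\]
We say that $\A$ has {\em excess at most $\delta$} if
\[|\partial\A|\le|\partial\Lex|+\delta k|\A|.\]
This is the natural scale, since lowering the dimension of a coset from $k$ to $k-1$ costs each vertex $k-1$ neighbours.

Apart from fewer than $(k-1)!$ elements, $\Lex$ consists of $\lfloor|\A|/k!\rfloor$ cosets of dimension $k$ and a dictatorship in one more. Our first theorem says that every set of small excess is made of the same parts.

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ such that the following holds. If $\A$ has excess at most $\delta\ge0$, then
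\[|\A\triangle\B|\le C\big(\delta^{1/2}+k^{-1/240}\big)|\A|\]
for some $\B$ which is the union of $\lfloor|\A|/k!\rfloor$ cosets of dimension $k$ and a dictatorship in one further coset of dimension $k$.
\end{theorem}

The exponent of $\delta$ is best possible. Nothing is claimed about the relative position of the cosets, because $c$ cosets placed far apart have excess only $(c-1)/k$. So this is `quasi-stability' in the sense of \cite{EFF1}. If $k!$ divides $|\A|$, the bound becomes linear and the error term disappears.

\begin{theorem}\label{thm:round}
There are absolute constants $C,k_0$ such that the following holds. Let $k\ge k_0$ and $|\A|=c\cdot k!$, where $c\in\{1,\ldots,k\}$. Then $|\partial\A|\ge|\partial\Lex|$. If $\A$ has excess at most $\delta$, then $|\A\triangle\B|\le C\delta|\A|$, where either
\begin{enumerate}
\item[(i)] $\B$ is a union of $c$ cosets of dimension $k$, or
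\item[(ii)] $c>(k+1)/2$, and $\B$ is obtained from a coset of dimension $k+1$ by deleting $k+1-c$ cosets of dimension $k$.
\end{enumerate}
\end{theorem}

The case $k=n-1$ follows from \cite{F}, which we use. The point is that $n$ is now arbitrary. Our third theorem applies to every bounded excess.

\begin{theorem}\label{thm:cover}
For each $D\in\mathbb N$ there is a constant $C(D)$ such that the following holds. If $\A$ has excess at most $\delta\ge0$, then there are cosets $Q_1,\ldots,Q_N$, each of dimension between $k-D+1$ and $k+1$, with
\[\sum_i|Q_i|\le C(D)|\A|\qquad\text{and}\qquad\Big|\A\setminus\bigcup_iQ_i\Big|\le\frac{\delta+4}{D}\,|\A|.\]
\end{theorem}

For $1\le\delta\le D$, the fraction left uncovered is optimal up to a constant factor. All three theorems rest on the following inequality, in which $d(\A)$ is the average degree of the subgraph induced on $\A$.

\begin{theorem}\label{thm:main}
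There is an absolute constant $K_0$ such that the following holds for all $n$, all $k\ge2$ and all $p\in(0,1]$. Let $\A\subset S_n$ be non-empty, and suppose that $|\A\cap Q|\le p\cdot k!$ for every coset $Q$ of dimension at most $k$. Then
\[d(\A)\le\binom{k-1}{2}+p(k-1)+K_0\,p^{-60}\,\frac{|\A|}{k!}.\]
\end{theorem}

A dictatorship of density $p$ in $S_k$ has average degree $\binom{k-1}2+pk-1$, so the term $p(k-1)$ is the right one. The proof is an elementary induction. Averaging over point-stabilizers is familiar from recursive bounds on spectral gaps (see e.g.\ \cite{Cap}). Extracting expansion from an extremal subgraph is an idea of Koml\'os and Szemer\'edi \cite{KS}, and our removal of dense cosets resembles the spread approximations of Kupavskii and Zakharov \cite{KZ}. We do not prove Ben Efraim's conjecture in full.

Section 2 contains notation and background. In Section 3 we prove Theorem \ref{thm:main} and a version of it involving several dimensions. In Section 4 we deduce Theorems \ref{thm:all}--\ref{thm:cover}, and Section 5 lists some open problems.

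\section{Notation and Background}
\subsection{Cosets}
A coset of dimension $t$ induces a copy of the transposition graph on $S_t$, and we identify the two. A coset of dimension $n-\ell$ in $S_n$ is also called an {\em $\ell$-coset}. The 1-cosets are the sets $T_{ij}=\{\sigma:\sigma(i)=j\}$. A non-empty intersection of cosets is a coset.

We write $e(\A)$ for the number of edges inside $\A$, so that
\[d(\A)=2e(\A)/|\A|,\qquad|\partial\A|=\tbinom n2|\A|-2e(\A).\]
For $P\subset\A$, let $\out(P)$ be the number of edges between $P$ and $\A\setminus P$. We put $u_+=\max(u,0)$ and $\log_+u=(\log u)_+$, and we put $q(x)=\theta(1-\theta)$, where $\theta$ is the fractional part of $x$. Constants implied by $O(\cdot)$ are absolute.

\begin{lemma}\label{lem:out}
Let $Q$ be an $\ell$-coset, $\ell\ge1$, and let $P=\A\cap Q$. Then $\out(P)\le|\A\setminus P|$. If every $(\ell-1)$-coset contains at most $M$ elements of $\A$, then also $\out(P)\le\ell^2M$.
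\end{lemma}
\begin{proof}
A permutation outside $Q$ has the wrong value at some position prescribed by $Q$, and only one transposition corrects that value. So it has at most one neighbour in $Q$, which gives the first bound. An edge leaving $Q$ either swaps two prescribed positions, or ends in one of the $\ell$ cosets obtained by freeing one prescribed position. Hence $\out(P)\le\binom\ell2|P|+\ell M\le\ell^2M$.
\end{proof}

\subsection{The deficiency}
Define
\[\Delta_k(\A)=|\A|\Big(\binom k2-1+\frac{|\A|}{k!}\Big)-2e(\A).\]
Directly from the definition,
\begin{equation}\label{eq:shift}
\Delta_k(\A)=\Delta_{k-1}(\A)+(k-1)|\A|\big(1-|\A|/k!\big).
\end{equation}
If $Q$ is a coset, $P=\A\cap Q$ and $R=\A\setminus Q$, then Lemma \ref{lem:out} gives
\begin{equation}\label{eq:peel}
\Delta_k(\A)\ge\Delta_k(P)+\Delta_k(R)+2|R|\big(|P|/k!-1\big).
\end{equation}
We call the passage from $\A$ to $R$ {\em peeling off} $Q$, and we call $P$ a {\em piece}.

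\begin{lemma}\label{lem:lex}
If $|\Lex|=x\cdot k!$ with $0\le x\le k+1$, then
\[0\le\Delta_k(\Lex)-(k-1)q(x)k!\le k!/4.\]
If $x$ is an integer, then $\Delta_k(\Lex)=0$.
\end{lemma}
\begin{proof}
The set $\Lex$ consists of $c=\lfloor x\rfloor$ cosets of dimension $k$ and an initial segment $\Lex'$ of another, and any two of these cosets are joined by a perfect matching. So $2e(\Lex)=c\,k!\big(\binom k2+c-1\big)+2c|\Lex'|+2e(\Lex')$, which says that $\Delta_k(\Lex)=\Delta_k(\Lex')$. This vanishes if $x$ is an integer, and in particular if $k=1$. By \eqref{eq:shift} it equals $(k-1)q(x)k!+\Delta_{k-1}(\Lex')$, and $0\le\Delta_{k-1}(\Lex')\le(k-1)(k-1)!/4$ by induction on $k$.
\end{proof}

Since $\Delta_k(\A)-\Delta_k(\Lex)=|\partial\A|-|\partial\Lex|$, a set of size $x\cdot k!$, $1\le x<k+1$, with excess at most $\delta$ satisfies
\begin{equation}\label{eq:excess}
\Delta_k(\A)\le\big((k-1)q(x)+\tfrac14+\delta kx\big)k!,\qquad d(\A)\ge\tbinom k2-\big(\delta+\tfrac14\big)k.
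\end{equation}

\subsection{Subsets of a single coset}
Let $t\ge4$, and let $U_1$ be the span of the functions $\mathbf 1_{T_{ij}}$ on $S_t$. We use two known results.

\medskip\noindent{\bf Diaconis--Shahshahani} (\cite{DS}; see \cite[Section 4.2]{EFF1}). {\em The Laplacian of the transposition graph on $S_t$ acts as multiplication by $t$ on the functions of mean zero in $U_1$. Its eigenvalues on $U_1^\perp$ are at least $2t-2$.}

\medskip\noindent{\bf Filmus} \cite[Section 1]{F}. {\em Let $f\colon S_t\to\{0,1\}$ satisfy $\mathbb E[(f-g)^2]\le\epsilon$ for some $g\in U_1$. If $\mathbb E f\le1/2$, then there is a family of 1-cosets with $O(\epsilon t^2)$ intersecting pairs such that $f$ differs from the characteristic function of its union with probability $O(\epsilon)$. Also, for some absolute constant $K$, if $\eta\le\mathbb Ef\le1-\eta$ with $\eta\ge K\sqrt\epsilon$, then $f$ differs from a dictatorship with probability $O(\epsilon/\eta)$.}

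\medskip
For a list $\C$ of sets, put $\err(\A,\C)=\sum_\sigma\big|\mathbf 1_\A(\sigma)-\sum_{Q\in\C}\mathbf 1_Q(\sigma)\big|$. This bounds both $|\A\triangle\bigcup\C|$ and $\big||\A|-\sum_{Q\in\C}|Q|\big|$.

\begin{lemma}\label{lem:inside}
Let $P$ be a subset of a coset $Q$ of dimension $t\ge4$, and put $\Delta=\Delta_{t-1}(P)$.
\begin{enumerate}
\item[(a)] We have $\Delta=\Delta_{t-1}(Q\setminus P)\ge0$.
\item[(b)] If $|P|\le t!/2$, then $\err(P,\C)=O(\Delta/t)$ for some list $\C$ of cosets of dimension $t-1$ in $Q$.
\item[(c)] There is a dictatorship $\D$ in $Q$ with $|P\triangle\D|=O\big(\sqrt{\Delta\cdot(t-1)!}\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $Q=S_t$. Then $\Delta=|\partial P|-|P||Q\setminus P|/(t-1)!$. Let $\epsilon$ be the mean square distance from $\mathbf 1_P$ to $U_1$. Expanding $\mathbf 1_P$ in eigenfunctions gives $\Delta\ge(t-2)\,t!\,\epsilon$, and (a) follows. Part (b) is the first statement of Filmus, since two distinct 1-cosets share at most $(t-2)!$ elements. For (c), use the second statement with $\eta=K\sqrt\epsilon$, or take $\D\in\{\emptyset,Q\}$ if the density of $P$ is within $\eta$ of $0$ or $1$.
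\end{proof}

\section{The density theorem}
\begin{proof}[Proof overview]
Every edge lies in exactly $n-2$ of the 1-cosets, so bounds on the sets $\A\cap T_{ij}$ can be averaged to give a bound on $\A$. When $n>k$, this step has room to spare. There are two difficulties. Some of the sets $\A\cap T_{ij}$ may be much larger than average, and they need not inherit the hypothesis with $k-1$ in place of $k$.

Both are resolved by taking a minimal counterexample. Every proper subset of it must send many edges to the rest, and by Lemma \ref{lem:out} this forces all 1-cosets and 2-cosets to contain few of its elements. The remaining variation among the sizes $|\A\cap T_{ij}|$ is paid for by boundary edges. The payment is affordable if the last term in Theorem \ref{thm:main} is small compared with $pk$, and we arrange this by optimizing over $k$ and $p$.
\renewcommand{\qedsymbol}{}
\end{proof}

\subsection{The averaging step}
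Given $\A\subset S_n$, write $m=|\A|$, $\A_{ij}=\A\cap T_{ij}$ and $m_{ij}=|\A_{ij}|$.

\begin{lemma}\label{lem:avg}
Let $s\ge0$, $h\ge100(s+1)^2$ and $n\ge h+s+1$ be integers, and let $-1\le y\le s+\frac14$ and $0\le z\le h/8$. Suppose that $\A\ne\emptyset$, and that every non-empty $\A_{ij}$ satisfies $m_{ij}\le M$ and
\[d(\A_{ij})\le\binom{h-1}2+y(h-1)+z+\frac h{10}\cdot\frac{(m_{ij}-m/n)_+}{M}.\]
Then $d(\A)\le\binom h2+yh+z$.
\end{lemma}
\begin{proof}
Put $b=|\partial\A|/m=\binom n2-d(\A)$. The cosets $T_{ij}$ and $T_{il}$ are joined by a perfect matching, which contains at least $|m_{ij}-m_{il}|$ edges of $\partial\A$. Each edge belongs to exactly two of these matchings. Therefore
\[\sum_{i,j}(m_{ij}-m/n)_+\le\frac1n\sum_i\sum_{j<l}|m_{ij}-m_{il}|\le\frac{2bm}n.\]
Multiply the hypothesis by $m_{ij}$ and sum over $i,j$. Using $m_{ij}\le M$, we get
\[(n-2)\Big(\binom n2-b\Big)\le n\Big(\binom{h-1}2+y(h-1)+z\Big)+\frac{hb}{5n}.\]
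Put $r=n-h$ and
\[b_0=\binom n2-\binom h2-yh-z=(r-y)h+\binom r2-z.\]
The last inequality then reads $b\big(n-2+\frac h{5n}\big)\ge n(b_0-r+y)$. If the conclusion fails, then $b<b_0$, and so
\[b_0\Big(2-\frac h{5n}\Big)<n(r-y)\le(r-y)h+r^2+r.\]
Now $(r-y)h+\binom r2-\frac h8\le b_0\le(r-y)h+\frac{r^2}2$. Substituting these bounds gives
\[\tfrac45(r-y)h<2r+\frac h4+\frac{hr^2}{10n}.\]
If $r\le2s+1$, the left side is at least $3h/5$, and the right side is at most $h/4+2r+r^2/10\le3h/5$. If $r\ge2s+2$, the left side is at least $2rh/5$, and the right side is at most $r(2+h/8+h/10)\le2rh/5$. Both cases are contradictory.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $k_*=2\cdot120^{60}$ and $K_0=k_*!$. Call $(k,p)$ {\em admissible} for a set if the hypothesis of the theorem holds. This is automatic if $p=1$, or if the set has at most $p\cdot k!$ elements. Admissibility passes to subsets and is preserved when $p$ increases. Put $\lambda(k,p)=\binom{k-1}2+p(k-1)$.

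Suppose that the theorem is false, and let $\A$ be a counterexample with $m=|\A|$ minimal. Passing to the smallest coset containing $\A$, we may assume that $\A$ lies in no 1-coset. Choose an admissible pair minimizing
\[\Phi(k,p)=\lambda(k,p)+K_0p^{-60}m/k!.\]
The minimum exists, since for each $k$ the admissible $p$ form a compact interval, and $\lambda\to\infty$ with $k$. Write $\lambda=\lambda(k,p)$, $\kappa=K_0p^{-60}$ and $x=m/k!$, so that $d(\A)>\lambda+\kappa x$.

\medskip\noindent{\em Step 1: the parameters.} Since $d(\A)<m$, we have $k>k_*$. If $n\le k$, then $m\le p\cdot k!$ and we may regard $\A$ as a subset of $S_k$. Lemma \ref{lem:inside}(a) then gives $d(\A)\le\binom{k-1}2-1+pk\le\lambda$, which is false. So $n\ge k+1$. We claim that
\begin{equation}\label{eq:param}
p\ge k^{-1/60}\qquad\text{and}\qquad\kappa x\le pk/60.
\end{equation}
The first inequality follows from $\Phi(k,p)\le\Phi(k-1,1)=\binom{k-1}2+K_0kx$. If $p<1$, the second follows because the derivative of $\Phi$ in $p$, namely $k-1-60\kappa x/p$, is non-negative. If $p=1$, put $p'=\min\{1,\max\{\frac1{120},\frac x{k+1}\}\}$. The pair $(k+1,p')$ is admissible, so
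\[\tbinom k2+K_0x\le\Phi(k+1,p')\le\tbinom k2+p'k+K_0x/2.\]
Hence $K_0x/2\le\max\{k/120,x\}$, which forces $K_0x\le k/60$.

\medskip\noindent{\em Step 2: cosets contain few elements.} Let $P$ be a non-empty proper subset of $\A$. The theorem holds for $\A\setminus P$ and fails for $\A$. Subtracting,
\begin{equation}\label{eq:crit}
2e(P)+2\out(P)>\lambda|P|+\kappa|P|(2m-|P|)/k!.
\end{equation}
Take $P=\A_{ij}$. By minimality $2e(P)\le\lambda|P|+\kappa|P|^2/k!$, and by Lemma \ref{lem:out} $\out(P)\le m-|P|$. So \eqref{eq:crit} gives $m_{ij}<k!/\kappa$.

Now let $P$ be any non-empty subset of some $\A_{ij}$. As $|P|<k!/\kappa\le(p/2)k!$, the pair $(k,p/2)$ is admissible for $P$. Therefore
\[d(P)\le\lambda-p(k-1)/2+2^{60}\le\lambda-pk/3,\]
where we used $pk\ge k^{59/60}$. By \eqref{eq:crit}, $\out(P)>pk|P|/6$.

We apply this twice, with Lemma \ref{lem:out}. First, $m_{ij}\le M:=6m/(pk)$ for all $i,j$, and \eqref{eq:param} gives
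\begin{equation}\label{eq:M}
\kappa M/(k-1)!=6\kappa x/p\le k/10.
\end{equation}
Second, the number of elements of $\A$ in any 2-coset is at most
\[\frac{24M}{pk}\le\frac{3(k-1)!}{p\kappa}\le p\,(k-1)!.\]

\medskip\noindent{\em Step 3: averaging.} Since $n\ge k+1$, every coset of dimension at most $k-1$ lies in a 2-coset. So $(k-1,p)$ is admissible for each $\A_{ij}$. By minimality, \eqref{eq:M} and $m/n\le m/k$,
\[d(\A_{ij})\le\lambda(k-1,p)+\frac{\kappa m_{ij}}{(k-1)!}\le\lambda(k-1,p)+\kappa x+\frac k{10}\cdot\frac{(m_{ij}-m/n)_+}M.\]
This is the hypothesis of Lemma \ref{lem:avg} with $s=0$, $h=k$, $y=p-1$ and $z=1-p+\kappa x\le k/8$. The conclusion is $d(\A)\le\lambda+\kappa x$, a contradiction.\qed

\subsection{Several dimensions at once}
Theorem \ref{thm:main} can lower the degree by about $k$. To lower it by $sk$, we assume sparseness in $s$ consecutive dimensions. The following lemma takes the place of Step 2.

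\begin{lemma}\label{lem:spread}
Let $0<\epsilon\le1$ and $s\in\mathbb N$, put $R=4s^2/\epsilon$, and let $h$ be sufficiently large depending on $\epsilon$. Suppose that $\A\subset S_n$ lies in no 1-coset, and that every non-empty $P\subsetneq\A$ satisfies
\begin{equation}\label{eq:expand}
\out(P)\ge\frac{\epsilon h}2\,|P|\,\min\Big\{1,\frac{\log(|\A|/|P|)}{\log h}\Big\}.
\end{equation}
Then for $\ell\le s$, every $\ell$-coset contains at most $(R/h)^\ell|\A|$ elements of $\A$.
\end{lemma}
\begin{proof}
Let $P=\A_{ij}$ be non-empty and put $\rho=|\A|/|P|>1$. By Lemma \ref{lem:out}, $\out(P)\le(\rho-1)|P|$. If $\rho<\sqrt h$, then \eqref{eq:expand} gives $\rho\ge(\rho-1)/\log\rho\ge\epsilon h/(2\log h)$, which is impossible for large $h$. So $\rho\ge\sqrt h$, and every subset $P$ of any $\A_{ij}$ has $\out(P)\ge\epsilon h|P|/4$. Let $M_\ell$ be the largest number of elements of $\A$ in an $\ell$-coset. Lemma \ref{lem:out} now gives $\epsilon hM_\ell/4\le\ell^2M_{\ell-1}$, and the result follows.
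\end{proof}

Call $\A$ {\em $(h,s,p)$-sparse} if $|\A\cap Q|\le p\cdot t!$ whenever $h<t\le h+s$ and $Q$ is a coset of dimension at most $t$.

\begin{theorem}\label{thm:multi}
For every integer $s\ge0$ and every $\tau\in(0,\frac14]$, there are $p,K>0$ such that for all $n$ and all $h\ge2$, every non-empty $(h,s,p)$-sparse set $\A\subset S_n$ satisfies
\[d(\A)\le\binom h2+\tau h+K\frac{|\A|}{(h+s)!}.\]
\end{theorem}
\begin{proof}
We use induction on $s$. The case $s=0$ is Theorem \ref{thm:main} with $p=1$. Let $s\ge1$, and let $p',K'$ be constants that work for $\tau/4$ and all smaller values of $s$. Put
\[p=\min\Big\{p',\frac\tau{8K'}\Big\},\qquad\epsilon=\frac\tau{8(s+1)},\qquad R=\frac{4(s+1)^2}\epsilon,\qquad\gamma=40R.\]
Choose $h_0$ large in terms of $s$ and $\tau$. Then choose $K$ so large that
\[Ke^{-\gamma(s+1)}\ge\max\{K_0,\ (h_0+s)!,\ (2R)^{s+1}/p\}.\]
We shall prove that for all $h\ge2$ and $y\in[\tau/2,s+\frac14]$, every $(h,s,p)$-sparse set of size $m\ge1$ has average degree at most
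\[\Phi(h,y,m)=\binom h2+yh+\Lambda+\kappa x,\]
where
\[\Lambda=\frac{\epsilon h}{\log h}\log_+\frac m{h!},\qquad\kappa=Ke^{-\gamma y},\qquad x=\frac m{(h+s)!}.\]
For $h\le h_0$, both this bound and the theorem are trivial, as $\kappa x\ge m$. For $h>h_0$ we have $\log_+(m/h!)\le(2s+1)\log h+x/h$, so
\begin{equation}\label{eq:Lambda}
\Lambda\le\tau h/4+x.
\end{equation}
Taking $y=\tau/2$ will therefore give the theorem, with $K+1$ in place of $K$.

Let $\A$ be a counterexample with $m$ minimal. As before, we may assume that it lies in no 1-coset. Fix a value $h>h_0$ for which the bound fails, and choose $y$ to minimize $\Phi(h,y,m)$. Theorem \ref{thm:main} gives $d(\A)\le\binom{h+s}2+K_0x$, so $y<s+\frac14$. The derivative of $\Phi$ in $y$ is thus non-negative, that is,
\begin{equation}\label{eq:kx}
\kappa x\le h/\gamma.
\end{equation}

Clearly $n>h$. If $n\le h+s$, then $m\le p\cdot n!$, and the induction hypothesis with $n-h-1$ in place of $s$ gives
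\[d(\A)\le\tbinom h2+\tau h/4+K'pn\le\tbinom h2+\tau h/2,\]
which is false. So $n\ge h+s+1$.

Let $P$ be a non-empty proper subset of $\A$, and write $\Phi=\Phi(h,y,m)$. By minimality $d(\A\setminus P)\le\Phi<d(\A)$, so $2\out(P)>(\Phi-d(P))|P|$. If $|P|\ge h!$, minimality also gives
\[\Phi-d(P)\ge\frac{\epsilon h}{\log h}\log\frac m{|P|}.\]
If $|P|<h!$, Theorem \ref{thm:main} gives $\Phi-d(P)\ge\tau h/2-K_0\ge\epsilon h$. So \eqref{eq:expand} holds. By Lemma \ref{lem:spread}, an $\ell$-coset with $\ell\le s+1$ contains at most $(R/h)^\ell m$ elements of $\A$. In particular, $m_{ij}\le M:=Rm/h$.

Let $h\le t<h+s$, and put $\ell=h+s+1-t$. A coset of dimension at most $t$ lies in an $\ell$-coset. By \eqref{eq:kx}, the number of elements of $\A$ in it is at most
\[(R/h)^\ell x(h+s)!\le(R/h)^\ell x(2h)^{\ell-1}t!\le(2R)^{s+1}(x/h)\,t!\le p\cdot t!.\]
So each $\A_{ij}$ is $(h-1,s,p)$-sparse, and $d(\A_{ij})\le\Phi(h-1,y,m_{ij})$ by minimality. Put $u_{ij}=(m_{ij}-m/n)_+/M$. As $n\ge h+s$, we have
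\begin{gather*}
\log_+\frac{m_{ij}}{(h-1)!}\le\log_+\frac m{h!}+\log_+\frac{hm_{ij}}m\le\log_+\frac m{h!}+Ru_{ij},\\
\frac{m_{ij}}{(h+s-1)!}\le x+2Rx\,u_{ij}.
\end{gather*}
Consequently,
\[d(\A_{ij})\le\binom{h-1}2+y(h-1)+\Lambda+\kappa x+\Big(\frac{\epsilon Rh}{\log h}+2R\kappa x\Big)u_{ij}.\]
By \eqref{eq:kx} and the choice of $h_0$, the coefficient of $u_{ij}$ is at most $h/10$. By \eqref{eq:Lambda} and \eqref{eq:kx}, $z=\Lambda+\kappa x$ is at most $h/8$. Lemma \ref{lem:avg} gives $d(\A)\le\Phi$, a contradiction.
\end{proof}

\section{Applications}
Theorems \ref{thm:all}--\ref{thm:cover} are trivial if $\A=S_n$, so we assume that $n\ge k+1$. We also assume that $k$ is sufficiently large (depending on $D$, in Theorem \ref{thm:cover}). For bounded $k$, Theorem \ref{thm:all} holds by the choice of $C$, and Theorem \ref{thm:cover} holds with one coset of dimension $k$ through each element of $\A$.

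\subsection{Sets of small excess}
If every coset of dimension $k$ contains at most $p\cdot k!$ elements of a set $Z$, then Theorem \ref{thm:main} gives
\begin{equation}\label{eq:dust}
\Delta_k(Z)\ge|Z|\big((1-p)(k-1)-1-K_0p^{-60}|Z|/k!\big).
\end{equation}
If $P$ has density $p$ in a coset of dimension $k$, then by \eqref{eq:shift} and Lemma \ref{lem:inside}(a),
\begin{equation}\label{eq:piece}
\Delta_k(P)=(k-1)q(p)k!+\Delta_{k-1}(P)\ge(k-1)q(p)k!.
\end{equation}

\begin{proposition}\label{prop:structure}
Let $|\A|\le(k+1)!$ and $\Delta=\Delta_k(\A)$. Then $\Delta\ge0$, and one of the following holds.
\begin{enumerate}
\item[(i)] $\err(\A,\C)=O(\Delta/k)$ for some list $\C$ of cosets of dimension $k$.
\item[(ii)] Some coset $Q$ of dimension $k+1$ satisfies $|\A\cap Q|>|Q|/2$, $|\A\setminus Q|=O(\Delta/k)$ and $\Delta_k(\A\cap Q)\le\Delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
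Repeatedly peel off a coset of dimension $k+1$ containing as many of the remaining elements as possible, for as long as that number is at least $k!$. Let $P_1,P_2,\ldots$ be the pieces and $R$ the remainder. The last term of \eqref{eq:peel} is non-negative at each step, so
\begin{equation}\label{eq:sum}
\Delta\ge\sum_i\Delta_k(P_i)+\Delta_k(R)+2|\A\setminus P_1|\big(|P_1|/k!-1\big),
\end{equation}
where the final term is omitted if there are no pieces.

We claim that $\Delta_k(R)\ge0$, and that $\err(R,\C)=O(\Delta_k(R)/k)$ for some list $\C$ of cosets of dimension $k$. Put $\eta=1/(2^{63}K_0)$ and $v=|R|/k!$.

Suppose that $v>\eta k$. Every coset of dimension $k+1$ contains fewer than $k!$ elements of $R$, so we may apply Theorem \ref{thm:main} with $k+1$ and $p=\eta/4$. For large $k$, this gives $d(R)\le\binom k2+\eta k/4+v/4$. Hence $\Delta_k(R)\ge\eta k|R|/4$, and the empty list will do.

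Suppose that $v\le\eta k$. Peel off from $R$ cosets $Q'_1,Q'_2,\ldots$ of dimension $k$, each containing at least $k!/2$ of the remaining elements, for as long as possible. Let $P'_i$ be the pieces and $Z$ the remainder. By \eqref{eq:piece}, $\Delta_k(P'_i)\ge\frac{k-1}2|Q'_i\setminus P'_i|$, while the last term of \eqref{eq:peel} is at least $-2\eta k|Q'_i\setminus P'_i|$. By \eqref{eq:dust} with $p=\frac12$, $\Delta_k(Z)\ge k|Z|/4$. Therefore
\[\Delta_k(R)\ge\frac k4\Big(\sum_i|Q'_i\setminus P'_i|+|Z|\Big)\ge\frac k4\,\err\big(R,(Q'_i)_i\big).\]
This proves the claim.

By Lemma \ref{lem:inside}(a), all the terms of \eqref{eq:sum} are now non-negative. If $|P_1|>(k+1)!/2$, then (ii) holds. Otherwise Lemma \ref{lem:inside}(b) applies to every $P_i$, and concatenating the lists gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:round}]
By Lemma \ref{lem:lex}, $|\partial\A|-|\partial\Lex|=\Delta_k(\A)$. This is non-negative by Proposition \ref{prop:structure}, and at most $\delta k|\A|$ by hypothesis.

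In case (i) of the proposition, $\big||\C|-c\big|\,k!\le\err(\A,\C)=O(\delta|\A|)$. So we can add or delete cosets until there are exactly $c$, at a further cost of $O(\delta|\A|)$.

In case (ii), $c>(k+1)/2$. Apply Lemma \ref{lem:inside}(a) and (b) to $Q\setminus\A$, which has $(k+1-c)k!+O(\delta|\A|)$ elements. Adjust the resulting list to length $k+1-c$ in the same way, and delete its members from $Q$.
\end{proof}

For the other sizes, we must show that the fractional parts of the pieces are concentrated in one piece.

\begin{lemma}\label{lem:frac}
Let $p_1,\ldots,p_N\in[0,1]$ and $v\ge0$. Put $r_i=\min\{p_i,1-p_i\}$, and suppose that $r_1$ is the largest of these. Put $S=v+\sum_{i\ge2}r_i$ and $x=v+\sum_ip_i$. Then
\[v+\sum_iq(p_i)\ge q(x)+\min\{S^2,S/2\}.\]
\end{lemma}
\begin{proof}
The left side is at least $(1-r_1)(r_1+S)$, and $x$ is within $r_1+S$ of an integer. If $r_1+S\le\frac12$, then $q(x)\le(r_1+S)(1-r_1-S)$, and the difference is at least $S^2$. Otherwise $g=\frac12-r_1$ lies in $[0,S]$, and $(1-r_1)(r_1+S)=\frac14+\frac S2+g(S-g)\ge q(x)+\frac S2$.
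\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We may assume that $\delta\le1$. Put $x=|\A|/k!$ and $E=(\delta^{1/2}+k^{-1/240})|\A|$. We first find cosets $Q_1,\ldots,Q_N$ of dimension $k$, and a dictatorship $\D$ in one further such coset, with
\begin{equation}\label{eq:goal}
\err\big(\A,(Q_1,\ldots,Q_N,\D)\big)=O(E).
\end{equation}

Suppose that $x\ge k^{1/8}$. By \eqref{eq:excess}, $\Delta_k(\A)/k\le(\delta+k^{-1/8})|\A|$. In case (i) of Proposition \ref{prop:structure}, \eqref{eq:goal} holds with $\D=\emptyset$. In case (ii) we have $(k+1)!\le2|\A|$, so by Lemma \ref{lem:inside}(c), $\A\cap Q$ is within $O(E)$ of a dictatorship in $Q$. This is a disjoint union of cosets of dimension $k$, so again \eqref{eq:goal} holds.

Suppose that $x<k^{1/8}$, and put $p=k^{-1/120}$. Peel off cosets of dimension $k$ containing at least $p\cdot k!$ of the remaining elements, for as long as possible. Let the pieces $P_i$ have densities $p_i$, and let the remainder have size $v\cdot k!$. (If there are no pieces, introduce an empty one.) There are at most $x/p$ steps, and at each the last term of \eqref{eq:peel} is at least $-2x\cdot k!$. Both $x/p$ and $p^{-60}x$ are at most $pk$. So \eqref{eq:dust} and \eqref{eq:piece} give
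\[\frac{\Delta_k(\A)}{k!}\ge(k-1)\Big(v+\sum_iq(p_i)\Big)+\sum_i\frac{\Delta_{k-1}(P_i)}{k!}-O(pkx).\]
Relabel the pieces as in Lemma \ref{lem:frac}. Comparing with \eqref{eq:excess}, we obtain
\[\min\{S^2,S/2\}+\frac{\Delta_{k-1}(P_1)}{(k-1)\,k!}=O\big((\delta+p)x\big).\]
Since $x\ge1$, it follows that $S\cdot k!=O(E)$. By Lemma \ref{lem:inside}(c), it also follows that $|P_1\triangle\D|=O(E)$ for some dictatorship $\D$. Now \eqref{eq:goal} holds, with the cosets of those pieces $P_i$ for which $i\ge2$ and $p_i\ge\frac12$.

It remains to correct the number of cosets. By \eqref{eq:goal}, $N\cdot k!+|\D|=|\A|+O(E)$. If $N<\lfloor x\rfloor$, enlarge $\D$ to its whole coset, add cosets until there are $\lfloor x\rfloor$ in all, and take the new dictatorship to be empty. If $N>\lfloor x\rfloor$, delete $\D$ and all but $\lfloor x\rfloor+1$ of the cosets, and regard one of these as the dictatorship. Either change moves the total size towards $|\A|$ without passing it, and so costs $O(E)$.
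\end{proof}

\begin{remark}
Say that sets are {\em far apart} if permutations from different sets disagree in more than $k+1$ positions; this can be arranged when $n$ is large. Fix $\theta\le\frac14$ with $\theta k\in\mathbb N$. Take a coset of dimension $k$ and two dictatorships of density $\theta$ in such cosets, all three far apart. Their union has excess $O(\theta^2+1/k)$, and every $\B$ as in Theorem \ref{thm:all} misses at least $\theta k!$ of its elements. So $\delta^{1/2}$ cannot be improved. Similarly, two far apart dictatorships of densities $\theta$ and $1-\theta$ form a set of size $k!$ with excess at most $2\theta$, at distance at least $2\theta k!$ from every coset of dimension $k$. So the linear rate in Theorem \ref{thm:round} is optimal.
\end{remark}

\subsection{Sets of bounded excess}
\begin{proof}[Proof of Theorem \ref{thm:cover}]
Put $h=k-D$ and $s=D+1$, and take $p,K$ from Theorem \ref{thm:multi} with $\tau=\frac14$. Put
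\[\epsilon=\frac1{2s},\qquad R=\frac{4s^2}\epsilon,\qquad c=\frac p{D(2R)^s}.\]
For as long as possible, peel off a coset $Q_i$ of dimension in $(h,k+1]$ containing at least $c|Q_i|$ of the remaining elements. Then $\sum_i|Q_i|\le|\A|/c$. Let $Z$ be the remainder. For non-empty $P\subset\A$, define
\[w(P)=d(P)+Dk\,\frac{|P\cap Z|}{|P|},\qquad\Psi(P)=w(P)-\frac{\epsilon k}{\log k}\log_+\frac{|P|}{h!}.\]
We claim that $\Psi(P)\le\binom k2+2k$ for all $P$. Since $|\A|/h!\le(k+1)^s$, the claim gives $w(\A)\le\binom k2+3k$. With \eqref{eq:excess}, this yields $D|Z|\le(\delta+4)|\A|$, as required.

Suppose that the claim is false, and let $\A'\subset\A$ maximize $\Psi$. Then $w(\A')>\binom k2+2k$. Let $P$ be a non-empty proper subset of $\A'$, and compute $\out(P)$ within $\A'$. By maximality $w(\A'\setminus P)\le w(\A')$, so
\[2\out(P)\ge\big(w(\A')-w(P)\big)|P|.\]
If $|P|\ge h!$, maximality also gives $w(\A')-w(P)\ge(\epsilon k/\log k)\log(|\A'|/|P|)$. If $|P|<h!$, Theorem \ref{thm:main} gives $w(P)\le\binom h2+K_0+Dk\le\binom k2+k$. So $\A'$ satisfies \eqref{eq:expand} with $k$ in place of $h$. Hence Lemma \ref{lem:spread} applies to $\A'$ inside the smallest coset $Q'$ containing it. Let $n'$ be the dimension of $Q'$.

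We have $|\A'|\le(h+s)!$ and
\[d(\A')>\tbinom k2+2k-Dk>\tbinom h2+h/4+K.\]
So $n'>h$, and by Theorem \ref{thm:multi}, $\A'$ is not $(h,s,p)$-sparse. That is, for some $t\in(h,k+1]$, a coset of dimension at most $t$ contains more than $p\cdot t!$ elements of $\A'$. Put $n''=\min\{n',k+2\}$. If $t\ge n''$, then $|\A'|>p\cdot n''!$. Otherwise $\ell=n''-t$ is at most $s$, and these elements lie in an $\ell$-coset of $Q'$. Lemma \ref{lem:spread} then gives
\[|\A'|>p\cdot t!\,(k/R)^\ell\ge p\,(2R)^{-s}\,n''!.\]
In both cases $|\A'|>Dc\cdot n''!$. As $|\A'|\le(k+1)!$ and $k$ is large, this forces $n'=n''\le k+1$.

The peeling process has stopped, so $|Z\cap Q'|<c|Q'|<|\A'|/D$. Therefore $w(\A')\le\binom{k+1}2+k=\binom k2+2k$, a contradiction.
\end{proof}

\begin{remark}
Let $1\le\delta\le D$, and let $k$ be large depending on $D$. Take one coset of dimension $k$, together with cosets of dimension $k-D$ of total size about $\delta k!/(2D)$, all far apart. Their union $\A$ has excess at most $\delta$. Cosets as in Theorem \ref{thm:cover} cover only $o(|\A|)$ elements of the small cosets, so a fraction $\Omega(\delta/D)$ of $\A$ remains uncovered.
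\end{remark}

\section{Conclusion and open problems}
Ben Efraim's conjecture is not settled here. The constant $K_0$ is enormous, so our method says nothing about small sets. These cannot be avoided: adding a large coset next to a small counterexample would produce a large counterexample.

We have not optimized the exponent $60$ in Theorem \ref{thm:main}. For $u\le v\le k$, the set
\[\{\sigma\in S_{k+1}:\sigma(1)\le u,\ \sigma(2)\le v+1\}\]
has $uv(k-1)!$ elements and average degree $\binom{k-1}2+u+v-2$. This suggests the following.

\begin{conjecture}
Theorem \ref{thm:main} holds with $p^{-1}$ in place of $p^{-60}$.
\end{conjecture}

It would also be interesting to find the best error term in Theorem \ref{thm:all}, and the true growth of $C(D)$ in Theorem \ref{thm:cover}. Is $C(D)=\exp(O(D))$ enough?

\begin{thebibliography}{99}
\bibitem{Cap} P. Caputo, On the spectral gap of the Kac walk and other binary collision processes, {\em ALEA} 4 (2008).
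\bibitem{DS} P. Diaconis and M. Shahshahani, Generating a random permutation with random transpositions, {\em Z. Wahrsch. Verw. Gebiete} 57 (1981), 159--179.
\bibitem{E} D. Ellis, Almost isoperimetric subsets of the discrete cube, {\em Combin. Probab. Comput.} 20 (2011).
\bibitem{EFF1} D. Ellis, Y. Filmus and E. Friedgut, A quasi-stability result for dictatorships in $S_n$, {\em Combinatorica} 35 (2015), 573--618.
\bibitem{EFF2} D. Ellis, Y. Filmus and E. Friedgut, A stability result for balanced dictatorships in $S_n$, {\em Random Structures Algorithms} 46 (2015), 494--530.
\bibitem{EFF3} D. Ellis, Y. Filmus and E. Friedgut, Low-degree Boolean functions on $S_n$, with an application to isoperimetry, {\em Forum Math. Sigma} 5 (2017).
\bibitem{EKL} D. Ellis, N. Keller and N. Lifshitz, On the structure of subsets of the discrete cube with small edge boundary, {\em Discrete Analysis} (2018).
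\bibitem{F} Y. Filmus, Boolean functions on $S_n$ which are nearly linear, {\em Discrete Analysis} 2021:25.
\bibitem{FKLM} Y. Filmus, G. Kindler, N. Lifshitz and D. Minzer, Hypercontractivity on the symmetric group, arXiv:2009.05503.
\bibitem{FM} Y. Filmus and D. Minzer, On the proof of Friedgut's DNF conjecture, arXiv:2611.40054.
\bibitem{KeL} P. Keevash and N. Lifshitz, Sharp hypercontractivity for symmetric groups and its applications, preprint (2023).
\bibitem{KL} N. Keller and N. Lifshitz, Approximation of biased Boolean functions of small total influence by DNF's, {\em Bull. London Math. Soc.} 50 (2018).
\bibitem{KS} J. Koml\'os and E. Szemer\'edi, Topological cliques in graphs II, {\em Combin. Probab. Comput.} 5 (1996).
\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, {\em Adv. Math.} 445 (2024).
\end{thebibliography}
\end{document}
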